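\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{A necessary and sufficient condition for the existence and probabilistic representation of solutions of nonlocal semilinear parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic PDEs on $\R^d$ driven by $-\eta(-\Delta/2)$, where $\eta$ is any nonzero Bernstein function with $\eta(0^+)=0$, with nonlinearities in $(u,\nabla u)$ whose coefficients have a given modulus of continuity $\omega$. We show that all such equations are locally solvable if and only if an explicit integral involving $\eta$ and $\omega$ converges. In that case we represent a solution as the expectation of a bounded functional of finitely many random trees. Otherwise, an explicit quartic equation has no solution on any time interval. For the fractional Laplacian of order $\alpha\in(0,2]$ and $\beta$-H\"older coefficients, the condition is $\alpha+\beta>1$. For bounded measurable coefficients, it is the sufficient condition of Penent and Privault, which is therefore necessary.
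\end{abstract}

\section{Introduction}

Branching processes have long been used to represent solutions of semilinear parabolic equations, see McKean \cite{mckean}. Henry-Labord\`ere et al.\ \cite{hl} included polynomial gradient terms by attaching integration by parts weights to marked branches. Penent and Privault \cite{pp} carried this method over to nonlocal equations of the form
\begin{equation}\label{pde}
\begin{cases}
\dfrac{\partial u}{\partial t}(t,x)-\eta(-\Delta/2)u(t,x)+f\big(t,x,u(t,x),\nabla u(t,x)\big)=0,\\[2mm]
u(T,x)=\phi(x),\qquad x\in\R^d,
\end{cases}
\end{equation}
where $\eta\not\equiv0$ is a Bernstein function with $\eta(0^+)=0$. They take $\phi$ bounded and Lipschitz, and $f$ polynomial in $(u,\nabla u)$ with bounded measurable coefficients. Their Theorem~1.1 states that \eqref{pde} has an integral solution for small $T$ if
\begin{equation}\label{ppc}
\int_1^\infty\frac{d\lambda}{\sqrt\lambda\,\eta(\lambda)}<\infty,
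\end{equation}
and their Theorem~3.1 represents this solution by a random tree. For the fractional Laplacian $\Delta_\alpha=-(-\Delta)^{\alpha/2}$, which corresponds to $\eta(\lambda)=(2\lambda)^{\alpha/2}$, this requires $\alpha>1$.

In this paper we find the exact condition for local solvability, for every $\eta$ and every modulus of continuity of the coefficients. By a \emph{modulus} we mean a nondecreasing concave function $\omega:\R_+\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$, which is either continuous or equal to $\omega_0:=\mathbf 1_{(0,\infty)}$. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|_\infty$ for the supremum norm.

\medskip\noindent
{\bf Assumption $(A_\omega)$:} {\em The function $\phi$ is bounded by $L$ and $L$-Lipschitz. The function $f:\R_+\times\R^d\times\R\times\R^d\to\R$ is Borel, and for each $M>0$ there is $N=N(M)>0$ such that
\begin{equation}\label{hyp}
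\begin{gathered}
|f(t,x,y,z)|\le N,\\
|f(t,x,y,z)-f(t,x',y',z')|\le N\big(\omega(\|x-x'\|)+|y-y'|+\|z-z'\|\big)
\end{gathered}
\end{equation}
for all $t,x,x'$, whenever $|y|,|y'|,\|z\|,\|z'\|\le M$.}

\medskip
The choice $\omega=\omega_0$ imposes no continuity in $x$, and contains the setting of \cite{pp}.

Let $(S_t)$ be a subordinator with $\E[e^{-\lambda S_t}]=e^{-t\eta(\lambda)}$, let $(B_t)$ be an independent standard Brownian motion in $\R^d$, and set $Z_t:=B_{S_t}$. The semigroup $P_t\psi(x):=\E[\psi(x+Z_t)]$ has generator $-\eta(-\Delta/2)$. A Borel function $u:[0,T]\times\R^d\to\R$ is an \emph{integral solution} of \eqref{pde} if, for every $t$ and almost every $x$,
\begin{equation}\label{duh}
u(t,x)=P_{T-t}\phi(x)+\int_t^TP_{s-t}\big[f(s,\cdot,u(s,\cdot),\nabla u(s,\cdot))\big](x)\,ds,
\end{equation}
with absolutely convergent integrals. The partial derivatives that occur in $f$ are required to exist for a.e.\ $s$, either as locally integrable weak derivatives or classically at every point. No boundedness or growth condition is imposed on $u$ or $\nabla u$. When $\eta$ is unbounded, that is, when $P_t$ has a density as in \cite{pp}, the solutions that we construct satisfy \eqref{duh} at every point.

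Our condition is the convergence of a Stieltjes integral:
\begin{equation}\label{crit}
\int_1^\infty\frac{d\Lambda(\lambda)}{\eta(\lambda)}<\infty,
\qquad\text{where}\quad \Lambda(\lambda):=\sqrt\lambda\,\omega\big(1/\sqrt\lambda\big).
\end{equation}
The function $\Lambda$ is nondecreasing because $\omega$ is concave. The existence time will be measured by
\[
K(t):=\int_0^t\E[\ell(S_r)]\,dr,\qquad
\ell(s):=\frac{\omega(\sqrt s)}{\sqrt s},\qquad \ell(0):=\ell(0^+)\in[1,\infty].
\]
Finally, let $\Omega(r):=\sign(r)\,\omega(|r|)$ and
\begin{equation}\label{fa}
f_a(x,z):=a\,\Omega(x_1)\,(1+z_1^4),\qquad a>0.
\end{equation}
This polynomial nonlinearity satisfies \eqref{hyp}.

\begin{theorem}\label{main}
Let $d\ge1$, let $\eta\not\equiv0$ be a Bernstein function with $\eta(0^+)=0$, and let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] Suppose that \eqref{crit} holds. Then $K$ is finite and $K(0^+)=0$. Under Assumption $(A_\omega)$, let $M>L$, $N=N(M)$, and take any $T>0$ such that
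\begin{equation}\label{time}
e^{NT}\big(L+NT+2NK(T)\big)\le M.
\end{equation}
Then \eqref{pde} has an integral solution $u$ on $[0,T]$ which is bounded by $M$ and $M$-Lipschitz in $x$. Each value $u(t,x)$ is the expectation of a functional, bounded by $2M$, of an almost surely finite random forest (see Theorem~\ref{rep}).
\item[(b)] Suppose that \eqref{crit} fails. Then, for every $a>0$, every bounded Lipschitz $\phi$ and every $T>0$, the PDE \eqref{pde} with $f=f_a$ has no integral solution on $[0,T]$.
\end{enumerate}
\end{theorem}

For $\omega=\omega_0$ we have $\Lambda(\lambda)=\sqrt\lambda$, so that \eqref{crit} is \eqref{ppc}. This gives the converse of Theorem~1.1 of \cite{pp}.

\begin{corollary}
The PDE \eqref{pde} is locally solvable for all bounded Lipschitz $\phi$ and all polynomial nonlinearities with bounded measurable coefficients if and only if \eqref{ppc} holds.
\end{corollary}

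For $\omega(r)=\min(r^\beta,1)$ we have $\Lambda(\lambda)=\lambda^{(1-\beta)/2}$ on $[1,\infty)$, which settles the case of fractional Laplacians of all orders.

\begin{corollary}
Let $\alpha\in(0,2]$ and $\beta\in[0,1]$. Consider \eqref{pde} with the operator $\Delta_\alpha$, a bounded Lipschitz $\phi$, and polynomial nonlinearities whose coefficients are bounded and $\beta$-H\"older in $x$, uniformly in $t$ (merely measurable if $\beta=0$). If $\alpha+\beta>1$, each of these equations has an integral solution for small $T$. If $\alpha+\beta\le1$, the equation
\[
\frac{\partial u}{\partial t}+\Delta_\alpha u+\sign(x_1)\min(|x_1|^\beta,1)\bigg(1+\Big(\frac{\partial u}{\partial x_1}\Big)^4\bigg)=0,\qquad u(T,\cdot)=\phi,
\]
has no integral solution for any $T>0$.
\end{corollary}

The closest later result that we know of is due to Jakobsen, Lien and Rutkowski \cite{jlr}. They construct mild solutions for general Hamiltonians and L\'evy operators of order $\alpha\in(1,2]$, and reach $\alpha=1$ under a smallness assumption on the data. For coefficients that are Lipschitz in $x$, in which case \eqref{crit} always holds, operators of low order are covered by viscosity theory, see Droniou and Imbert \cite{di}, and for quasilinear equations by the probabilistic method of Zhang \cite{zhang}. With rougher coefficients, Barles et al.\ \cite{bcci} obtain Lipschitz estimates for orders above one and H\"older estimates otherwise, while Ciomaga et al.\ \cite{cllt} obtain Lipschitz estimates for coercive superlinear Hamiltonians. The relation $\alpha+\beta>1$ is familiar from the regularity theory of \emph{linear} equations with drift \cite{silvestre,cmp}. Nonexistence caused by a Dirichlet boundary is studied in \cite{apps}. Theorem~\ref{main} requires no coercivity, convexity or smallness of the data, and no scaling property of $\eta$. Part (b) excludes every integral solution, including those with unbounded gradient.

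When \eqref{ppc} fails, the weights used in \cite{pp} are not integrable. We replace them by small shifts of the branches, arranged as in the monotone Lax--Friedrichs scheme of Crandall and Lions \cite{cl}. A Lipschitz bound that is uniform in the shift is then obtained by comparison with an odd solution of a one-dimensional equation. This reflection method is that of Andrews and Clutterbuck \cite{ac}, extended to nonlocal heat equations by Andrews and Chen \cite{achen}. The nonlinearity \eqref{fa} is chosen so that the comparison can be reversed. As in proofs of gradient blow-up by test functions, see \cite{souplet}, this leads to a Riccati inequality, which we integrate along the paths of the subordinator.

The paper proceeds as follows. Section~\ref{s2} introduces the trees and proves the uniform bounds. Part (a) of Theorem~\ref{main} is proved in Section~\ref{s3}, and part (b) in Section~\ref{s4}. Section~\ref{s5} contains examples. It also shows that the existence time in \eqref{time} has the optimal order, and that for $\alpha<1$ the forest cannot in general have finite mean size.

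\subsubsection*{Moduli, subordinators and Duhamel formulas}

By concavity, every modulus satisfies
\begin{equation}\label{conc}
\min(\theta,1)\,\omega(r)\le\omega(\theta r)\le\max(\theta,1)\,\omega(r),\qquad \theta,r\ge0.
\end{equation}
In particular $\omega(r)\ge r$ on $[0,1]$, and $\ell$ is nonincreasing.

\begin{lemma}\label{lK}
For every $t>0$,
\[
e^{-1}K(t)\le\int_0^\infty\frac{1-e^{-t\eta(\lambda)}}{\eta(\lambda)}\,d\Lambda(\lambda)\le2K(t).
\]
Hence $K$ is finite with $K(0^+)=0$ if \eqref{crit} holds, and $K(t)=\infty$ for all $t>0$ otherwise.
\end{lemma}
\begin{proof}
For $s>0$ we have $\int_0^\infty e^{-\lambda s}d\Lambda(\lambda)=\int_0^\infty e^{-v}\Lambda(v/s)\,dv$ and
\[
\mathbf 1_{\{v\ge1\}}\ell(s)\le\Lambda(v/s)\le\max(1,\sqrt v)\,\ell(s).
\]
Thus $e^{-1}\ell(s)\le\int_0^\infty e^{-\lambda s}d\Lambda(\lambda)\le2\ell(s)$, and this extends to $s=0$ by monotone convergence. Take $s=S_r$, take expectations and integrate over $r\in[0,t]$. The resulting integrand is at most $t$ for $\lambda\le1$, and is comparable to $1/\eta(\lambda)$ for $\lambda\ge1$.
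\end{proof}

From now on we reverse time, replacing $u(t,\cdot)$ by $u(T-t,\cdot)$ and $f(t,\cdot)$ by $f(T-t,\cdot)$. With $u(t):=u(t,\cdot)$, Equation \eqref{duh} becomes
\begin{equation}\label{fwd}
u(t)=P_t\phi+\int_0^tP_{t-s}\big[f(s,\cdot,u(s),\nabla u(s))\big]\,ds.
\end{equation}
We denote by $G_s$ the Brownian semigroup and by $g_s$ its Gaussian kernel, so that $P_t\psi=\E[G_{S_t}\psi]$. The same symbols are used in dimension one.

\begin{lemma}\label{lD}
Let $w$, $R$ and $\psi$ be bounded Borel functions. If the relation
\begin{equation}\label{nu}
w(t)=e^{-\nu t}P_t\psi+\int_0^te^{-\nu(t-s)}P_{t-s}\big(\nu w(s)+R(s)\big)\,ds,\qquad t\in[0,T],
\end{equation}
holds for one $\nu\in\R$, then it holds for all $\nu\in\R$. If it holds with $\le$ in place of $=$ for some $\nu>0$, then it holds with $\le$ for $\nu=0$.
\end{lemma}
\begin{proof}
Fix $(t,x)$. By \eqref{nu}, the function $p(s):=P_{t-s}w(s)(x)$ is absolutely continuous, with $p(0)=P_t\psi(x)$ and $p'(s)=P_{t-s}R(s)(x)$. Integrating the derivative of $e^{\nu's}p(s)$ gives \eqref{nu} with $\nu'$ in place of $\nu$.

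For the second claim, let $U(t):=P_t\psi+\int_0^tP_{t-s}R(s)\,ds$. By the first claim, $U$ satisfies \eqref{nu}. Subtracting gives $\sup(w-U)^+\le(1-e^{-\nu T})\sup(w-U)^+$, so $w\le U$.
\end{proof}

\section{Random trees with shifted branches}\label{s2}

In Sections~\ref{s2} and~\ref{s3} we assume \eqref{crit}, $(A_\omega)$ and \eqref{time}. We compose $f$ with the projections of $y$ onto $[-M,M]$ and of $z$ onto the closed ball of radius $M$, so that \eqref{hyp} holds for all values of the arguments. Our solution will be bounded by $M$ and $M$-Lipschitz, and will therefore solve the original equation. The letter $C$ denotes constants depending only on $d,L,M,N,T$, and $\pi_b$ is the projection of $\R$ onto $[-b,b]$.

\subsubsection*{The branching rule}

Let $e_1,\dots,e_d$ be the canonical basis, $e_{-j}:=-e_j$ and $e_0:=0$. For $h\in(0,1]$ and $v=(v_j)_{|j|\le d}\in\R^{2d+1}$, set $\mu:=N+Nd/h$ and
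\begin{align*}
F_h(t,x,v)&:=f\Big(t,x,v_0,\Big(\frac{v_j-v_{-j}}{2h}\Big)_{1\le j\le d}\Big)+\frac N{2h}\sum_{j=1}^d(v_j+v_{-j}-2v_0),\\
\Gamma_h(t,x,v)&:=v_0+\mu^{-1}F_h(t,x,v).
\end{align*}
By \eqref{hyp}, $F_h$ is nondecreasing in each $v_j$ with $j\ne0$, and $\Gamma_h$ is nondecreasing in every $v_j$. Adding a constant $c$ to all the $v_j$ changes $F_h$ by at most $N|c|$, and $|F_h|\le N$ when all the $v_j$ are equal. Together with monotonicity, this gives
\begin{align}
|\Gamma_h(t,x,v)|&\le|v|_\infty+N/\mu,\label{G1}\\
\mu\,|\Gamma_h(t,x,v)-\Gamma_h(t,x',v')|&\le(\mu+N)|v-v'|_\infty+N\omega(\|x-x'\|).\label{G2}
\end{align}
For a function $v(t,x)$ we write $F_h[v](t,x):=F_h\big(t,x,(v(t,x+he_j))_{|j|\le d}\big)$, and define $\Gamma_h[v]$ in the same way. By \eqref{G2}, the map
\[
\Phi v(t):=e^{-\mu t}P_t\phi+\int_0^t\mu e^{-\mu(t-s)}P_{t-s}\Gamma_h[v](s)\,ds
\]
is a contraction on bounded Borel functions for the norm $\sup_te^{-2Nt}|v(t)|_\infty$. Let $u_h$ be its fixed point. By Lemma~\ref{lD},
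\begin{equation}\label{uh}
u_h(t)=P_t\phi+\int_0^tP_{t-s}F_h[u_h](s)\,ds.
\end{equation}

Given a bounded Borel function $\psi$ on $\R^d$, and a bounded odd Borel function $w$ on $\R$ which is nonnegative on $\R_+$, we write $\psi\prec w$ if
\[
|\psi(x)-\psi(x')|\le2w(\|x-x'\|/2),\qquad x,x'\in\R^d.
\]
The first part of the next lemma is a semigroup form of the comparison in \cite{achen}.

\begin{lemma}\label{refl}
If $\psi\prec w$, then $P_t\psi\prec P_tw$. Moreover, $P_t\Omega(r)\le2r\,\E[\ell(S_t)]$ for $r>0$.
\end{lemma}
\begin{proof}
It suffices to prove both claims for $G_s$, with $\ell(s)$ in place of $\E[\ell(S_t)]$. The case $s=0$ is immediate, so let $s>0$. Write $x=c+re$ and $x'=c-re$ with $\|e\|=1$ and $r>0$, and let $B_s^\perp$ be the component of $B_s$ orthogonal to $e$. Then $G_s\psi(x)-G_s\psi(x')$ equals
\[
\int_0^\infty\big(g_s(r-\rho)-g_s(r+\rho)\big)\,\E\big[\psi(c+\rho e+B_s^\perp)-\psi(c-\rho e+B_s^\perp)\big]\,d\rho.
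\]
The kernel is nonnegative and the expectation is at most $2w(\rho)$ in absolute value. Since $w$ is odd, the integral is at most $2G_sw(r)$ in absolute value.

Next, concavity gives $|\Omega(r+b)-\Omega(r-b)|\le2\omega(|b|)$. With $\xi$ standard normal, \eqref{conc} yields
\[
(G_s\Omega)'(r)=\frac{\E\big[\xi\big(\Omega(r+\sqrt s\xi)-\Omega(r-\sqrt s\xi)\big)\big]}{2\sqrt s}\le\ell(s)\,\E\big[|\xi|\max(1,|\xi|)\big]\le2\ell(s).
\]
As $G_s\Omega(0)=0$, the second claim follows.
\end{proof}

\begin{prop}\label{bounds}
For every $h\in(0,1]$, the function $u_h$ is bounded by $M$ and $M$-Lipschitz in $x$. In addition, if a bounded Borel function $\tilde u$ satisfies
\[
\tilde u(t)=P_t\phi+\int_0^tP_{t-s}\big(F_h[\tilde u]+R\big)(s)\,ds,
\]
where $R$ is bounded and $|R(s,x)|\le\rho(s)$ with $\rho$ integrable, then $|\tilde u-u_h|_\infty\le e^{NT}\int_0^T\rho(s)\,ds$.
\end{prop}
\begin{proof}
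Every nonempty closed set preserved by $\Phi$ contains $u_h$. By \eqref{G1}, $\Phi$ preserves the condition $|v(t)|_\infty\le L+Nt$, $t\in[0,T]$, so $|u_h|\le M$. By \eqref{G2} and Lemma~\ref{lD}, it also preserves the condition $|v(t)-\tilde u(t)|_\infty\le\int_0^te^{N(t-s)}\rho(s)\,ds$, which gives the last claim.

For the Lipschitz bound, let $w_0:=L\pi_1$, so that $\phi\prec w_0$, and define
\[
w(t):=e^{Nt}P_tw_0+N\int_0^te^{N(t-s)}P_{t-s}\Omega\,ds.
\]
This is \eqref{nu} with $\nu=-N$ and $R=Nw+N\Omega$, hence
\[
w(t)=e^{-\mu t}P_tw_0+\int_0^te^{-\mu(t-s)}P_{t-s}\big((\mu+N)w(s)+N\Omega\big)\,ds.
\]
Suppose that $v(s)\prec w(s)$ for all $s$, as is the case for $v=0$. By \eqref{G2} and $\omega(r)\le2\omega(r/2)$, we have $\mu\Gamma_h[v](s)\prec(\mu+N)w(s)+N\Omega$. Lemma~\ref{refl} then gives $\Phi v(t)\prec w(t)$ for all $t$. Therefore $u_h(t)\prec w(t)$. Since $P_tw_0$ is odd and $L$-Lipschitz, the second part of Lemma~\ref{refl} and \eqref{time} give
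\[
w(t,r)\le e^{Nt}\big(L+2NK(t)\big)r\le Mr,\qquad r>0.\qedhere
\]
\end{proof}

\subsubsection*{The branching process}

Fix $n\ge1$. The tree $\mathcal T^{h,n}_{t,x}$ starts with one particle at $x$ with remaining time $t$. This particle moves as $x+Z$, and has an independent exponential lifetime $\tau$ of rate $\mu$.
\begin{itemize}
\item If $\tau\ge t$, the particle is a leaf, and its value is $\phi(x+Z_t)$.
\item If $\tau<t$, it dies at $X=x+Z_\tau$. For each mark $j\in\{-d,\dots,d\}$ it has $n$ children, which start at $X+he_j$ with remaining time $t-\tau$ and evolve independently by the same rules. The value of the parent is
\[
\pi_{M+1}\big(\Gamma_h(t-\tau,X,\bar v)\big),
\]
where $\bar v_j$ is the average value of its children with mark $j$.
\end{itemize}
The branching rate and the number of children are constant, so the tree is a.s.\ finite. We denote the value of its root by $\mathcal V(\mathcal T^{h,n}_{t,x})$. Evaluating a tree recursively in this way is the principle of voting models \cite{ahr} and of nested Monte Carlo methods \cite{warin}.

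\begin{prop}\label{tree}
Let $\eps_n:=(M+1)\sqrt{(2d+1)/n}$. For all $(t,x)\in[0,T]\times\R^d$,
\[
\big|\E\big[\mathcal V(\mathcal T^{h,n}_{t,x})\big]-u_h(t,x)\big|\le e^{(\mu+N)T}\eps_n.
\]
\end{prop}
\begin{proof}
Call the expectation $\tilde u(t,x)$, and let $D(t):=\sup_{s\le t}|\tilde u(s)-u_h(s)|_\infty$. Conditioning on the first branching gives
\[
\tilde u(t)=e^{-\mu t}P_t\phi+\int_0^t\mu e^{-\mu(t-s)}P_{t-s}\gamma(s)\,ds,\qquad
\gamma(s,x):=\E\big[\pi_{M+1}(\Gamma_h(s,x,\bar v))\big].
\]
Here $\bar v_j$ is the average of $n$ independent variables bounded by $M+1$, with mean $\tilde u(s,x+he_j)$. Summing the variances shows that $\E|\bar v-\E\bar v|_\infty\le\eps_n$. By \eqref{G1} we have $|\Gamma_h[u_h]|\le M+1$, so \eqref{G2} gives $\mu|\gamma(s)-\Gamma_h[u_h](s)|\le(\mu+N)(D(s)+\eps_n)$. Hence $D(t)\le(\mu+N)\int_0^t(D(s)+\eps_n)\,ds$, and Gronwall's lemma applies.
\end{proof}

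\section{Existence and probabilistic representation}\label{s3}

We now let $h\to0$. When $\omega$ is continuous we use two tools of viscosity theory, the doubling of variables and the sup-convolution, see \cite{cl,cil}. We apply them directly to Duhamel formulas, so that no continuity of $f$ in time is needed.

\begin{prop}\label{conv}
If $\omega$ is continuous, then $u_h$ converges uniformly to a function $u$, and $|u_h-u|_\infty\le C\omega(\sqrt h)$.
\end{prop}
\begin{proof}
Let $\eps\in(0,1]$, $h,k\in(0,\eps^2]$ and $\delta:=\min(h,k)^2/(2\eps)$. For $y\in\R^d$ set
\[
w_y(t,x):=u_h(t,x+y)-u_k(t,x)-\frac{\|y\|^2}{2\eps},\qquad
R_y(t,x):=F_h[u_h](t,x+y)-F_k[u_k](t,x).
\]
Let $m(t):=\sup_{x,y}w_y(t,x)$ and $D(t):=|u_h(t)-u_k(t)|_\infty$. These functions are bounded, and they are Borel by continuity in $x$ and $y$. By \eqref{uh}, $w_y$ satisfies \eqref{nu} with $R=R_y$ and $\psi=w_y(0)$. Also $|R_y|\le2N(1+dM)$.

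Consider $(t,x,y)$ such that $w_y(t,x)\ge m(t)-\delta$, and put $p:=y/\eps$. Comparison with $w_0(t,x)$ gives $\|y\|^2/(2\eps)\le M\|y\|+\delta$, so $\|y\|\le(2M+1)\eps$. For $j\neq0$, comparison with $w_{y+he_j}(t,x)$ and with $w_{y-ke_j}(t,x+ke_j)$ gives
\begin{align*}
u_h(t,x+y+he_j)-u_h(t,x+y)&\le h\,p\cdot e_j+h\eps,\\
u_k(t,x+ke_j)-u_k(t,x)&\ge k\,p\cdot e_j-k\eps.
\end{align*}
By the monotonicity of $F_h$ and $F_k$, followed by \eqref{hyp} and \eqref{conc},
\begin{align*}
R_y(t,x)&\le f\big(t,x+y,u_h(t,x+y),p\big)-f\big(t,x,u_k(t,x),p\big)+2Nd\eps\\
&\le ND(t)+C\omega(\eps).
\end{align*}
Now take $\nu:=2N(1+dM)/\delta$. At points where $w_y(t,x)<m(t)-\delta$ we have $\nu w_y+R_y\le\nu m$. Therefore $\nu w_y+R_y\le\nu m+ND+C\omega(\eps)$ at all points. Inserting this in \eqref{nu} and taking the supremum over $x$ and $y$, we get
\[
m(t)\le e^{-\nu t}m(0)+\int_0^te^{-\nu(t-s)}\big(\nu m(s)+ND(s)+C\omega(\eps)\big)\,ds.
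\]
Since $m(0)\le L^2\eps/2$, Lemma~\ref{lD} yields
\[
\sup_x\,(u_h-u_k)(t,x)\le m(t)\le C\omega(\eps)+N\int_0^tD(s)\,ds.
\]
Exchanging $h$ and $k$ and applying Gronwall's lemma gives $D\le C\omega(\eps)$. Thus $(u_h)$ is uniformly Cauchy. Taking $\eps=\sqrt h$ and $k\to0$ gives the estimate.
\end{proof}

Uniform convergence does not by itself allow us to pass to the limit in a nonlinear function of the gradient. This is the purpose of the next proposition.

\begin{prop}\label{sol}
If $\omega$ is continuous, then $u$ is bounded by $M$, is $M$-Lipschitz in $x$, and satisfies \eqref{fwd} for every $t$ and a.e.\ $x$. If $\eta$ is unbounded, \eqref{fwd} holds at every point.
\end{prop}
\begin{proof}
The bounds follow from Proposition~\ref{bounds}. We set gradients equal to $0$ where they do not exist. If $A\subset[0,T]\times\R^d$ is a Borel null set, then for each $t$,
\begin{equation}\label{null}
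\int_0^tP_{t-s}[\mathbf 1_A(s,\cdot)](x)\,ds=0
\end{equation}
for a.e.\ $x$, as one sees by integrating in $x$. If $\eta$ is unbounded, then $S_r>0$ a.s.\ for $r>0$, so $Z_r$ has a density and \eqref{null} holds for every $x$. The limits below are taken at points $x$ where \eqref{null} holds for the relevant null sets.

\smallskip\noindent
\emph{Step 1: sup-convolution.} Fix $\eps\in(0,1]$ and define
\[
v_y(t,x):=u_h(t,x+y)-\frac{\|y\|^2}{2\eps},\qquad u_h^\eps:=\sup_yv_y.
\]
Define $u^\eps$ from $u$ in the same way. The suprema are attained, and only at points with $\|y\|\le2M\eps$. Both functions are $M$-Lipschitz in $x$, and become convex after addition of $\|x\|^2/(2\eps)$. Moreover $u_h^\eps\to u^\eps$ uniformly, and $0\le u^\eps-u\le M^2\eps/2$.

For $\|y\|\le2M\eps$, Assumption \eqref{hyp} gives $F_h[u_h](t,x+y)\le F_h[v_y](t,x)+\theta$, where $\theta=C\omega(\eps)$. By \eqref{uh}, Lemma~\ref{lD} and the monotonicity of $\Gamma_h$,
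\[
v_y(t)\le e^{-\mu t}P_tu_h^\eps(0)+\int_0^te^{-\mu(t-s)}P_{t-s}\big(\mu u_h^\eps+F_h[u_h^\eps]+\theta\big)(s)\,ds.
\]
Taking the supremum over $y$ and using the second part of Lemma~\ref{lD}, we obtain
\begin{equation}\label{sub1}
u_h^\eps(t)\le P_tu_h^\eps(0)+\int_0^tP_{t-s}F_h[u_h^\eps](s)\,ds+T\theta.
\end{equation}

\noindent
\emph{Step 2: $h\to0$.} If convex functions $\psi_h$ converge pointwise to $\psi$, then for $0<h<r$ and any vector $e$,
\[
\frac{\psi_h(x)-\psi_h(x-re)}r\le\frac{\psi_h(x+he)-\psi_h(x)}h\le\frac{\psi_h(x+re)-\psi_h(x)}r.
\]
Letting $h\to0$ and then $r\to0$ shows that the middle term tends to $\nabla\psi(x)\cdot e$ wherever $\psi$ is differentiable. We apply this to $u_h^\eps(s,x)+\|x\|^2/(2\eps)$ with $e=e_j$. It follows that $F_h[u_h^\eps]\to f(\cdot,\cdot,u^\eps,\nabla u^\eps)$ almost everywhere. Since $|F_h[u_h^\eps]|\le N(1+dM)$, dominated convergence in \eqref{sub1} gives
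\begin{equation}\label{sub2}
u^\eps(t)\le P_tu^\eps(0)+\int_0^tP_{t-s}\big[f(s,\cdot,u^\eps(s),\nabla u^\eps(s))\big]\,ds+T\theta.
\end{equation}

\noindent
\emph{Step 3: $\eps\to0$ along a sequence.} By Rademacher's theorem, for a.e.\ $(s,x)$ the function $u(s)$ and all the functions $u^\eps(s)$ are differentiable at $x$. At such a point let $p:=\nabla u(s,x)$, and let $y_\eps$ attain the supremum defining $u^\eps(s,x)$. The function $x'\mapsto u(s,x+y_\eps)-\|x+y_\eps-x'\|^2/(2\eps)$ touches $u^\eps(s)$ from below at $x$, so $\nabla u^\eps(s,x)=y_\eps/\eps$. Comparing $y_\eps$ with the competitor $\eps p$, and using $\|y_\eps\|\le2M\eps$, we find
\[
p\cdot y_\eps-\frac{\|y_\eps\|^2}{2\eps}\ge\frac{\eps\|p\|^2}2-o(\eps),
\]
that is, $\|y_\eps/\eps-p\|^2\to0$. Hence $\nabla u^\eps\to\nabla u$ a.e., and \eqref{sub2} gives the inequality $\le$ in \eqref{fwd}.

Finally, $-u_h$ solves \eqref{uh} for the data $-\phi$ and $-f(t,x,-y,-z)$, which satisfy the same assumptions. This gives the reverse inequality.
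\end{proof}

For $\omega=\omega_0$ and polynomial $f$, existence is the result of \cite{pp}. We include the standard fixed point argument, since we also need the convergence of $u_h$.

\begin{prop}\label{meas}
If $\omega=\omega_0$, then there is a function $u$, bounded by $M$ and $M$-Lipschitz in $x$, which satisfies \eqref{fwd} at every point. Moreover, with $k_h(t):=\E[\min(S_t^{-1/2},hS_t^{-1})]$,
\[
|u_h-u|_\infty\le C\int_0^Tk_h(t)\,dt\longrightarrow0\qquad\text{as }h\to0.
\]
\end{prop}
\begin{proof}
Here $k(t):=\E[S_t^{-1/2}]$ has integral $K(T)<\infty$ over $[0,T]$. Differentiating the Gaussian kernel gives, for $\|x-x'\|\le h$,
\[
\|\nabla P_t\psi(x)\|\le k(t)|\psi|_\infty,\qquad
\|\nabla P_t\psi(x)-\nabla P_t\psi(x')\|\le2k_h(t)|\psi|_\infty.
\]
Consider the Borel functions on $(0,T]\times\R^d$ that are $C^1$ in $x$ and have finite norm $\sup_{t,x}e^{-\nu t}(|v|+\|\nabla v\|)$. On this space the right side of \eqref{fwd} has Lipschitz constant at most $N\int_0^Te^{-\nu t}(1+k(t))\,dt$, which is less than $1$ for large $\nu$. Its fixed point $u$, extended by $u(0)=\phi$, satisfies $|u|\le L+NT$ and $\|\nabla u\|\le L+NK(T)$.

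For $\|x-x'\|\le h$ we also have
\[
\|\nabla u(t,x)-\nabla u(t,x')\|\le\rho_h(t):=2Lk_h(t)+2N\int_0^Tk_h(s)\,ds.
\]
Thus $|F_h[u]-f(\cdot,\cdot,u,\nabla u)|\le2Nd\rho_h$, and Proposition~\ref{bounds} gives the estimate. The bound tends to $0$ by dominated convergence, since $k_h\le k$.
\end{proof}

It remains to remove the bias of the trees. We sample one term of a series at random, as in Rhee and Glynn \cite{rg}, and keep the result bounded by correcting residuals recursively, an idea of Keane and O'Brien \cite{ko}.

\begin{theorem}\label{rep}
Let $u$ be the solution constructed above, and let $(t,x)\in[0,T]\times\R^d$. There is a random forest $\mathcal F_{t,x}$, made of finitely many trees $\mathcal T^{h,n}_{t,x}$, whose law depends on $f$ and $\phi$ only through $L,M,N$, and a function $\mathcal H$ of this forest and of the values of its roots, such that
\[
u(t,x)=\E\big[\mathcal H(\mathcal F_{t,x})\big],\qquad|\mathcal H(\mathcal F_{t,x})|\le2M.
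\]
\end{theorem}
\begin{proof}
Let $k\ge0$. Choose $h$ small by Proposition~\ref{conv} or~\ref{meas}, then $n$ large by Proposition~\ref{tree}, and average sufficiently many independent copies of $\mathcal V(\mathcal T^{h,n}_{t,x})$. This gives a random variable $X_k$ with
\[
\E|X_k-u(t,x)|\le2^{-k-2}M.
\]
These choices depend only on $k,d,\eta,\omega,L,M,N,T$. Define recursively $\Sigma_0:=0$ and
\[
D_k:=\pi_{2^{-k}M}\big(X_k-\bar\Sigma_k\big),\qquad\Sigma_{k+1}:=\Sigma_k+D_k,
\]
where $\bar\Sigma_k$ is the average of $4^{k+3}$ new independent copies of $\Sigma_k$. Each $D_k$ uses a fixed finite number of trees. Since $|\Sigma_k|\le2M$, we have $\E|\bar\Sigma_k-\E\Sigma_k|\le2^{-k-2}M$.

Let $r_k:=u(t,x)-\E\Sigma_k$, so that $|r_0|\le M$. If $|r_k|\le2^{-k}M$, then $\pi_{2^{-k}M}(r_k)=r_k$, and
\[
|r_{k+1}|=|r_k-\E D_k|\le\E|X_k-\bar\Sigma_k-r_k|\le2^{-k-1}M.
\]
By induction, $u(t,x)=\sum_{k\ge0}\E D_k$. Draw an independent level $I$ with $\PP(I=k)=2^{-k-1}$. Let $\mathcal F_{t,x}$ be the forest used by $D_I$, labelled by $I$, and set $\mathcal H:=2^{I+1}D_I$.
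\end{proof}

Together with Lemma~\ref{lK}, this proves part (a) of Theorem~\ref{main}. We make no claim of uniqueness among integral solutions. Also, unlike \cite{pp}, we do not represent $\nabla u$, which for continuous $\omega$ we only know to exist almost everywhere.

\section{Necessity of the integrability condition}\label{s4}

In this section we do not assume \eqref{crit}, and the nonlinearity is not truncated. By Lemma~\ref{lK}, the following estimate implies part (b) of Theorem~\ref{main}.

\begin{theorem}\label{non}
Let $\phi$ be bounded and $L$-Lipschitz. If \eqref{pde} with $f=f_a$ has an integral solution on $[0,T]$, then
\[
a\,K(T)\le512\,(1+L)^2.
\]
\end{theorem}
\begin{proof}
Let $u$ solve \eqref{fwd}. Let $v$ be a Borel version of $\partial u/\partial x_1$, equal to $0$ where this derivative is undefined, and put $F:=a\Omega(x_1)(1+v^4)$.

\smallskip\noindent
\emph{Step 1: reduction to a positive kernel.} Let $\HH:=\{x_1>0\}$, $x^*:=(-x_1,x_2,\dots,x_d)$ and $\psi^\circ(x):=\psi(x)-\psi(x^*)$. Denote by $Q_\rho$ the semigroup of Brownian motion killed on leaving $\HH$. Thus $Q_0$ is the identity and, for $\rho>0$, $Q_\rho$ has the symmetric kernel
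\[
q_\rho(x,y)=g_\rho(x-y)-g_\rho(x-y^*)=g_\rho(x-y)\big(1-e^{-2x_1y_1/\rho}\big)>0.
\]
On $\HH$ we have $(G_\rho\psi)^\circ=Q_\rho\psi^\circ$ whenever the integrals converge absolutely, and
\[
F^\circ(t,x)=a\,\omega(x_1)\big(2+v(t,x)^4+v(t,x^*)^4\big)\ge0.
\]
We may therefore define, for all $t\in[0,T]$ and $x\in\HH$,
\[
W(t,x):=\int_0^t\E\big[Q_{S_{t-s}}F^\circ(s)(x)\big]\,ds\in[0,\infty].
\]
Subtracting \eqref{fwd} at $x^*$ from \eqref{fwd} at $x$ shows that, for every $t$ and a.e.\ $x\in\HH$,
\begin{equation}\label{Wu}
W(t,x)=u^\circ(t,x)-(P_t\phi)^\circ(x)\le|u^\circ(t,x)|+2Lx_1<\infty.
\end{equation}
For $\sigma>0$ let $\kappa_\sigma(x):=-\partial g_\sigma(x)/\partial x_1=x_1g_\sigma(x)/\sigma$, and set
\[
V(t,\sigma):=\int_\HH\kappa_\sigma(x)W(t,x)\,dx,\qquad J(t,\sigma):=\int_\HH\kappa_\sigma(x)F^\circ(t,x)\,dx.
\]
Since $\kappa_\sigma$ is odd in $x_1$, we have $Q_\rho\kappa_\sigma=G_\rho\kappa_\sigma=\kappa_{\sigma+\rho}$ on $\HH$. Tonelli's theorem gives
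\begin{equation}\label{VJ}
V(t,\sigma)=\E\bigg[\int_0^tJ(t-r,\sigma+S_r)\,dr\bigg],\qquad t\in[0,T],\ \sigma>0.
\end{equation}

\noindent
\emph{Step 2: for each $t<T$, $V(t,\sigma)$ is finite for all small $\sigma$.} By \eqref{Wu} there is $\bar x\in\HH$ with $W(T,\bar x)<\infty$. The semigroup property and $F^\circ\ge0$ give
\[
W(T,\bar x)\ge\E\big[Q_{S_{T-t}}W(t)(\bar x)\big].
\]
As $\eta\not\equiv0$, we have $\PP(S_{T-t}>0)>0$. Hence $Q_\rho W(t)(\bar x)<\infty$ for some $\rho>0$. For $\sigma<\rho$, the ratio $\kappa_\sigma(y)/q_\rho(\bar x,y)$ is bounded on $\HH$, so $V(t,\sigma)<\infty$.

\smallskip\noindent
\emph{Step 3: a Riccati inequality.} We claim that, for a.e.\ $t$ and all $\sigma>0$,
\begin{equation}\label{ric}
J(t,\sigma)\ge c\,\ell(\sigma)\big(1+V(t,\sigma)\big)^2,\qquad c:=\frac a{512(1+L)^2}.
\end{equation}
Fix a time $t$ at which $\partial u/\partial x_1$ exists in one of the two admitted senses. We may assume that $J(t,\sigma)<\infty$. Let $\chi(r):=|r|\min(|r|,1)$. By \eqref{conc},
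\[
J(t,\sigma)=a\int_{\R^d}\frac{|x_1|\,\omega(|x_1|)}\sigma(1+v^4)\,g_\sigma\,dx
\ge a\,\ell(\sigma)\int_{\R^d}\chi\Big(\frac{x_1}{\sqrt\sigma}\Big)(1+v^4)\,g_\sigma\,dx.
\]
For $\xi$ standard normal, $\E[\chi(\xi)^{-1/3}]\le1+2(2\pi)^{-1/2}\int_0^1r^{-2/3}dr<4$. Put $A:=\int_{\R^d}|v(t,x)|g_\sigma(x)\,dx$. H\"older's inequality and $(1+|v|)^4\le8(1+v^4)$ give
\begin{equation}\label{hold}
(1+A)^4\le4^3\int_{\R^d}\chi\Big(\frac{x_1}{\sqrt\sigma}\Big)(1+|v|)^4g_\sigma\,dx\le\frac{512\,J(t,\sigma)}{a\,\ell(\sigma)}.
\end{equation}
In particular $v(t,\cdot)$ is locally integrable. Writing $x=(x_1,x')$, we deduce that
\[
|u^\circ(t,x)|\le\int_{-x_1}^{x_1}|v(t,r,x')|\,dr\qquad\text{for a.e. }x\in\HH.
\]
This is standard for a weak derivative. For a classical one, it holds because an everywhere differentiable function of one variable with integrable derivative is the integral of its derivative \cite[Theorem~7.21]{rudin}. Now
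\[
\int_{|r|}^\infty\kappa_\sigma(x_1,x')\,dx_1=g_\sigma(r,x'),\qquad\int_\HH2x_1\kappa_\sigma(x)\,dx=1,
\]
so \eqref{Wu} gives $V(t,\sigma)\le A+L$. Thus $(1+V(t,\sigma))^2\le(1+L)^2(1+A)^4$, and \eqref{ric} follows from \eqref{hold}.

\smallskip\noindent
\emph{Step 4: integration along the subordinator.} Fix $t<T$ and $\sigma>0$ with $V(t,\sigma)<\infty$. For $r\in[0,t]$ put
\[
j_r:=J(t-r,\sigma+S_r),\qquad I_r:=\int_r^tj_s\,ds,\qquad Y_r:=V(t-r,\sigma+S_r).
\]
Let $(\mathcal G_r)$ be the filtration of $S$. By \eqref{VJ} and the Markov property, $\E[I_0]<\infty$ and $Y_r=\E[I_r\mid\mathcal G_r]$. By Jensen's inequality, $(1+Y_r)^{-2}\le\E[(1+I_r)^{-2}\mid\mathcal G_r]$. Since $j_r$ is nonnegative and $\mathcal G_r$-measurable, \eqref{ric} gives
\[
c\int_0^t\E[\ell(\sigma+S_r)]\,dr
\le\E\int_0^t\frac{j_r\,dr}{(1+Y_r)^2}
\le\E\int_0^t\frac{j_r\,dr}{(1+I_r)^2}
=\E\Big[1-\frac1{1+I_0}\Big]\le1.
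\]
Letting $\sigma\downarrow0$ and then $t\uparrow T$, we obtain $cK(T)\le1$ by monotone convergence.
\end{proof}

\section{Examples and optimality}\label{s5}

By Lemma~\ref{lK}, Condition \eqref{crit} depends only on the order of magnitude of $\omega$ near $0$. Direct integration gives the following table, in which $\gamma>0$ and $m>0$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|c|c||}
\hline
Laplace exponent $\eta(\lambda)$ & Order of $\omega(r)$ near $0$ & \eqref{crit} holds exactly when\\
\hline\hline
$(2\lambda)^{\alpha/2}$, $0<\alpha\le2$ & $r^\beta$, $0\le\beta\le1$ & $\alpha+\beta>1$\\ \hline
$(\lambda+m^{2/\alpha})^{\alpha/2}-m$ & $r^\beta$, $0\le\beta\le1$ & $\alpha+\beta>1$\\ \hline
$(2\lambda)^{\alpha/2}$, $0<\alpha\le1$ & $r^{1-\alpha}(\log(1/r))^{-\gamma}$ & $\gamma>1$\\ \hline
$\log(1+\lambda)$ & $r(\log(1/r))^{\gamma}$ & $\gamma<1$\\ \hline
bounded & arbitrary & $\omega(r)=O(r)$\\ \hline
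arbitrary & $r$ & always\\ \hline
\end{tabular}
\end{center}

For instance, when $\alpha=1$ uniform continuity of the coefficients is not enough. These thresholds concern the class of all polynomial nonlinearities. A particular equation, such as a linear one, may be solvable under weaker conditions.

\subsubsection*{Existence time}

Take $\phi=0$ and $f=f_a$, so that we may choose $L=0$, $M=1$ and $N=4a$. By Theorems~\ref{main} and~\ref{non}, an integral solution on $[0,T]$
\[
\text{exists if }\ a\big(T+K(T)\big)\le\tfrac1{12},\qquad\text{and does not exist if }\ aK(T)>512.
\]
Since $K(T)\ge T\,\E[\ell(S_1)]$ for $T\le1$, these conditions match for such $T$ up to constants independent of $a$ and $d$. For $\Delta_\alpha$ and $\omega(r)=\min(r^\beta,1)$ with $\alpha+\beta>1$, Lemma~\ref{lK} shows that $K(T)$ is of order $T^{(\alpha+\beta-1)/\alpha}$ as $T\to0$. The maximal existence time is then of exact order $a^{-\alpha/(\alpha+\beta-1)}$ as $a\to\infty$.

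\subsubsection*{Size of the forest}

The trees of \cite{pp} have finite mean size, whereas Theorem~\ref{rep} only provides an a.s.\ finite forest and is not meant as a numerical method. The next result, proved by the usual bump argument of information-based complexity, shows that this loss cannot be avoided in the generality of Theorem~\ref{main}.

Let $\eta(\lambda)=(2\lambda)^{\alpha/2}$, $\omega(r)=\min(r,1)$ and $\phi=0$. For each $1$-Lipschitz function $c:\R^d\to[0,1]$, let $u^{(c)}$ be the solution of \eqref{fwd} constructed above for $f=\|z\|+c(x)$. Here we take $L=0$, $M=1$, $N=2$, and fix $T$ satisfying \eqref{time}.

\begin{prop}
Let $\alpha<1$ and $d\ge3$. Suppose that a randomized procedure reads $c$ at finitely many successively chosen points and returns $\mathcal H_c$, with $\E[\mathcal H_c]=u^{(c)}(T,0)$ for all $c$ and $\sup_c\E[\mathcal H_c^2]<\infty$. Then, for $c=0$, the mean number of points read is infinite.
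\end{prop}
\begin{proof}
We have $u^{(0)}=0$. For $\|\bar x\|\le T/2$ and $r\in(0,1)$, let
\[
c(x):=(r-\|x-\bar x\|)^+,\qquad b(x):=-\frac{x-\bar x}{\max(\|x-\bar x\|,r/2)}.
\]
The field $b$ is Lipschitz with $\|b\|\le1$. Let $X$ solve $dX_s=b(X_s)\,ds+dZ_s$ with $X_0=0$. Denote by $U$ and $\tilde c$ the convolutions in $x$ of $u^{(c)}$ and $c$ with a nonnegative mollifier. By \eqref{fwd} and Jensen's inequality, for a.e.\ $t$,
\[
\partial_tU-\Delta_\alpha U\ge\|\nabla U\|+\tilde c\ge b\cdot\nabla U+\tilde c.
\]
Applying It\^o's formula to $U(T-s,X_s)$ and removing the mollifier gives $u^{(c)}(T,0)\ge\E\int_0^Tc(X_s)\,ds$.

Since $\alpha<1$, the total variation $Y$ of $Z$ on $[0,T]$ is a positive $\alpha$-stable variable, and $\PP(Y<T/2)>0$. The drift $b$ never increases the distance to $\bar x$, and decreases it at unit speed when it is at least $r/2$. Hence $X$ spends a time at most $T/2+Y$ at distance at least $r/2$ from $\bar x$, and
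\[
u^{(c)}(T,0)\ge\frac r2\,\E\big[(T/2-Y)^+\big]=:c_0r,\qquad c_0>0.
\]
Suppose that the mean number of points read for $c=0$ is finite. For small $r$ there are at least a constant times $r^{-d}$ disjoint balls of radius $r$ with centres $\|\bar x\|\le T/2$. In the run with $c=0$, one of them therefore contains a point that is read with probability $O(r^d)$. For the corresponding $c$, and with the same random input, we have $\mathcal H_c=\mathcal H_0$ outside this event. The Cauchy--Schwarz inequality gives $c_0r\le\E|\mathcal H_c-\mathcal H_0|=O(r^{d/2})$, which is impossible as $r\to0$.
\end{proof}

\end{document}
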